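\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}^\infty}
\newcommand{\ext}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\ose}{\omega_{\mathrm{se}}}
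\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\essinf}{essinf}
\DeclareMathOperator*{\esssup}{esssup}

\title[Optimal functional calculus and dynamical boundary conditions]{Optimal functional calculus for complex divergence form operators with dynamical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ohnlein, Egert and Rehberg proved that divergence form operators with $p$-elliptic coefficients and dynamical boundary conditions have a bounded $\rH^\infty$-calculus in $\rL^p$, of an angle that grows as $p$ moves away from $2$. On extension domains whose dynamical part is a finite union of Ahlfors regular sets, we obtain the optimal angle, which is the one in $\rL^2$. We also replace $p$-ellipticity by a resolvent bound that is necessary up to endpoints. Two examples complete the picture. For upper regular sets the earlier angle cannot be improved. On the unit disc, $p$-ellipticity does not imply boundedness of the semigroup in $\rL^q$ for any given $q>p\geq 2$, so the Sobolev gain familiar from static boundary conditions is lost entirely.
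\end{abstract}

\maketitle

\section{Introduction}

A diffusion with dynamical boundary conditions stores mass both in an open set $O\subseteq\R^d$ and on a lower dimensional set $\Sigma$. The model case is
\[
\partial_t u-\Div(A\nabla u)=f \quad\text{in } O,\qquad \partial_t u+\nu\cdot A\nabla u=f\quad\text{on }\Sigma=\partial O.
\]
The two equations scale differently, and for complex $A$ there is no maximum principle. In this paper we ask in which Lebesgue spaces the underlying operator has a bounded $\rH^\infty$-calculus, and of which angle.

\subsection{The variational setting}

We adopt the framework of B\"ohnlein--Egert--Rehberg~\cite{BER}. The following is always in force.

\begin{assumption}\label{ass:basic}
Let $d\geq2$, let $O\subseteq\R^d$ be open and non-empty, let $D\subseteq\partial O$ be closed, and let $V$ be the closure of $\Cc(\R^d\setminus D)|_O$ in $\W^{1,2}(O)$. Let $m$ be a Radon measure on a Lebesgue null Borel set $\Sigma\subseteq\overline O\setminus D$ such that restriction of continuous functions extends to a bounded trace operator $V\to\rL^2(m)$.
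\end{assumption}

Put $\mu\coloneqq \mathrm{d}x|_O+m$ and $\IL^p\coloneqq\rL^p(\mu)$. By means of the trace we regard $V$ as a dense subspace of $\IL^2$. Let $A\colon O\to\C^{d\times d}$ be measurable with $|A|\leq\Lambda$ and $\re(A\xi\cdot\overline\xi)\geq\lambda|\xi|^2$ for some $\lambda>0$. The form
\[
a(u,v)\coloneqq\int_O A\nabla u\cdot\overline{\nabla v}\dd x\qquad(u,v\in V)
\]
defines an m-accretive operator $\LL=\LL^A$ in $\IL^2$. We write $R_z\coloneqq(1+z\LL)^{-1}$ and denote the angle of sectoriality of an operator by $\ose$. Then
\[
\ose(\LL)\leq\omega(A)\coloneqq\esssup_{x\in O}\sup_{|\xi|=1}|\arg(A(x)\xi\cdot\overline\xi)|<\tfrac\pi2.
\]

\subsection{Main results}

Following \cite{CD,CM,DP}, call $A$ \textbf{$p$-elliptic} if
\[
\Delta_p(A)\coloneqq\essinf_{x\in O}\min_{|\xi|=1}\re\Big(A(x)\xi\cdot\overline{(\xi+(1-2/p)\overline\xi)}\Big)>0,
\]
and let $\theta_p$ be the supremum of all $\theta\in[0,\pi/2)$ for which $\e^{\pm\ii\theta}A$ are $p$-elliptic. For such $A$, the main result of \cite[Thm.~1.3]{BER} is that $\e^{-z\LL}$ is $\IL^p$-contractive for $|\arg z|<\theta_p$ and that the generator in $\IL^p$ has a bounded $\rH^\infty$-calculus of angle $\pi/2-\theta_p$. Already for $A=I$ this angle is $\arcsin|1-2/p|$, whereas $\omega(I)=0$.

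We shall work in the open interval
\[
\cJ(A)\coloneqq\operatorname{int}\Big\{p\in(1,\infty):\sup_{t>0}\|R_t\|_{p\to p}<\infty\Big\}.
\]
Since $p$-ellipticity is an open condition, $\cJ(A)$ contains $2$ and every $p$ for which $A$ is $p$-elliptic. Outside the closure of $\cJ(A)$, the operator $\LL$ has no consistent sectorial realization. For $p\in\cJ(A)$, interpolation gives $R_t\to1$ strongly in $\IL^p$ as $t\to0$. Hence the $R_t$ are the resolvents of a densely defined sectorial operator $\LL_p=\LL_p^A$ in $\IL^p$.

A Borel set $F$ is an \textbf{$\ell$-set} if $\cH^\ell(F\cap B(x,r))\simeq r^\ell$ for $x\in F$ and $r\leq1$. It is an \textbf{upper $\ell$-set} if the upper bound holds.

\begin{assumption}\label{ass:reg}
\leavevmode
\begin{enumerate}
\item There is a bounded extension operator $\ext\colon V\to\W^{1,2}(\R^d)$. If $d=2$, it is also bounded for the Lebesgue $\rL^2$-norms.
\item We have $\Sigma=\Sigma_1\cup\dots\cup\Sigma_N$ and $m=\sum_i\cH^{\ell_i}|_{\Sigma_i}$, where $\Sigma_i$ is an $\ell_i$-set and $d>\ell_1>\dots>\ell_N>d-2$.
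\end{enumerate}
\end{assumption}

Part (i) is the extension property of \cite[Def.~2.8]{BER}. The sets $\Sigma_i$ may intersect and may lie inside $O$. Lipschitz boundaries and interfaces are admissible, and so is the snowflake configuration of \cite[Fig.~1]{BER}. We call $\ext$ \textbf{homogeneous} if $\|\ext u\|_{\rL^2(\R^d)}\lesssim\|u\|_{\rL^2(O)}$ and $\|\nabla\ext u\|_{2}\lesssim\|\nabla u\|_{2}$. Such an operator exists for $\R^d$ and for the region above a Lipschitz graph.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{ass:reg} and let $p\in\cJ(A)$, which holds in particular if $A$ is $p$-elliptic. Then $\LL_p$ and $\LL$ have the same spectrum. If $O$ is bounded, or $a$ is coercive, or $\ext$ is homogeneous, then $\LL_p$ has a bounded $\rH^\infty$-calculus of angle
\[
\ose(\LL_p)=\ose(\LL)\leq\omega(A).
\]
Without any of these three conditions, the same holds for $\varepsilon+\LL_p$ and $\varepsilon+\LL$, for every $\varepsilon>0$. In all cases, $-\LL_p$ generates an analytic semigroup of angle $\pi/2-\omega(A)$, and $\LL_p$ has maximal regularity on bounded time intervals.
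\end{theorem}

No calculus has an angle below $\ose(\LL_p)$, so the angle is optimal for each individual operator. It is $0$ for all complex Hermitian $A$. The extension of the range of exponents needs no geometry:

\begin{theorem}\label{thm:general}
Under Assumption~\ref{ass:basic} alone, let $p\in\cJ(A)$ and $\varepsilon\geq0$. Then $\varepsilon+\LL_p$ has a bounded $\rH^\infty$-calculus of angle $\ose(\varepsilon+\LL)\vee\ose(\varepsilon+\LL_p)$.
\end{theorem}

For $p$-elliptic $A$ both angles are at most $\pi/2-\theta_p$, so this contains the calculus in \cite{BER}. We make no assertion at the endpoints of $\cJ(A)$.

Without a dynamical part, $p$-ellipticity with $p\geq2$ and a Sobolev embedding yield a semigroup in $\rL^q$ for all finite $q\in[2,pd/(d-2)]$, see \cite{Eg,EHRT}. In the plane there is no restriction on $q$ at all. The trace embedding suggests the bound $p(d-1)/(d-2)$ when $\Sigma$ is a smooth boundary. In fact there is no such gain.

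\begin{theorem}\label{thm:disc}
Let $O\subseteq\R^2$ be the unit disc, $D=\varnothing$, $\Sigma=\partial O$, and let $m$ be arc length. For all $2\leq p<q<\infty$ there is a bounded $p$-elliptic $A$ such that
\[
\limsup_{t\to0}\|R_t\|_{q\to q}=\infty\quad\&\quad\sup_{0<t\leq1}\|\e^{-t\LL}\|_{q\to q}=\infty.
\]
\end{theorem}

By duality, the intersection of the intervals $\cJ(A)$ over all $p$-elliptic $A$ on the disc is exactly $[p',p]$. The example carries over to $O\times(0,1)^{d-2}$, $\Sigma\times(0,1)^{d-2}$ and $A\oplus I$, by using functions of the first two variables. Finally, the lower density bound in Assumption~\ref{ass:reg} cannot be dropped.

\begin{theorem}\label{thm:upper}
Let $O\subseteq\R^d$ be the unit ball and $D=\varnothing$. There is an upper $(d-1)$-set $\Sigma\subseteq O$ such that for $m=\cH^{d-1}|_\Sigma$ and $A=I$ we have
\[
\ose(\LL_p)=\arcsin|1-2/p|=\pi/2-\theta_p\qquad(1<p<\infty).
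\]
\end{theorem}

\subsection{Discussion of earlier work and of the proofs}

Real measurable coefficients with dynamical boundary conditions are treated in \cite{DMR,EMR}. Binz--ter Elst~\cite{BtE} obtained analyticity of angle $\pi/2$ in $\IL^p$ for real symmetric H\"older coefficients on $\mathrm{C}^{1,\kappa}$-domains. On $\R^d$ without dynamical part, the analogue of Theorem~\ref{thm:main} is classical \cite{Au,BK}. It rests on Gaussian off-diagonal bounds, which are not available here. The proof in \cite{BER} uses the heat flow method of Carbonaro--Dragi\v cevi\'c instead, which needs $p$-ellipticity of the rotated coefficients and therefore stops at $\theta_p$.

Our main observation (Section~\ref{sec:L2}) is that for small $t$ the resolvent $R_t$ almost decouples the parts of different dimension, and that on each part it is weakly localized at a scale of its own. The resulting decay is only a small power. It suffices nonetheless to move invertibility from one exponent to another in small steps (Section~\ref{sec:angle}). This idea comes from the theory of localized matrices \cite{SS,Sj,Te}, and we measure localization by modulations as in \cite{GK}.

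Theorem~\ref{thm:general} is derived from a square function estimate for resolvents (Section~\ref{sec:calculus}). We prove it by separating scales at a logarithmic cost, a device used by Carbery~\cite{Ca} and Seeger~\cite{Se} for Fourier multipliers. The passage to the calculus is a comparison argument in the spirit of Kalton--Kunstmann--Weis~\cite{KKW}.

The examples are in Section~\ref{sec:examples}. The first one switches between Fourier modes, as do the counterexamples to unique continuation of Pli\'s and Miller~\cite{Mi}. The second one imitates hyperbolic geometry, where $\rL^p$-spectra depend on $p$ \cite{DST}. Kunstmann~\cite{Ku} found the same effect for Neumann Laplacians on irregular domains.

\subsection{Notation and background}

We write $\rS_\omega\coloneqq\{z\neq0:|\arg z|<\omega\}$. A sectorial operator $L$ has a \textbf{bounded $\rH^\infty$-calculus of angle $\omega_0\geq\ose(L)$} if for each $\omega\in(\omega_0,\pi)$ we have $\|\varphi(L)\|\lesssim\|\varphi\|_\infty$ for all $\varphi\in\rH_0^\infty(\rS_\omega)$, the holomorphic functions with power decay at $0$ and $\infty$; see \cite{Ha}. The symbols $\|\cdot\|_p$ and $\langle\cdot\,,\cdot\rangle$ refer to $\mu$, except that gradients are always measured with Lebesgue measure. We put
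\[
[u]_t^2\coloneqq\|u\|_2^2+t\|\nabla u\|_2^2\quad\&\quad T^\xi\coloneqq\e^{\ii\xi\cdot x}\,T\,\e^{-\ii\xi\cdot x}\qquad(t>0,\ \xi\in\R^d).
\]
Ellipticity gives $[R_tf]_t\lesssim\|f\|_2$ for $t>0$.

If $\Phi\colon\C^k\to\C$ is Lipschitz with $\Phi(0)=0$, then $\Phi$ maps $V^k$ into $V$ and commutes with the trace \cite[Lem.~2.5]{BER}. By density, multiplication by a bounded Lipschitz function also preserves $V$ and commutes with the trace. By the Beurling--Deny criteria, the self-adjoint operator $H\coloneqq\LL^I$ has a positive semigroup that is contractive on every $\IL^p$.

\section{Geometry}\label{sec:geometry}

Functions $U\in\W^{1,2}(\R^d)$ are evaluated at their Lebesgue points, which exist $\cH^\ell$-almost everywhere if $\ell>d-2$. We write $U_B$ for the Lebesgue mean on a ball $B$. The following trace inequality is standard.

\begin{lemma}\label{lem:poincare}
Let $\ell\in(d-2,d]$ and let $\nu$ be a Borel measure with $\nu(B(x,r))\lesssim r^\ell$ for $x\in\R^d$ and $r\leq1$. Let $1<b\leq2$ and $\kappa\geq b$ satisfy $(d-b)\kappa<b\ell$. For all balls $B$ of radius $r\leq3$ we have
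\[
\Big(r^{-\ell}\int_B|U-U_B|^\kappa\dd\nu\Big)^{1/\kappa}\lesssim r\Big(r^{-d}\int_B|\nabla U|^b\dd x\Big)^{1/b}\qquad(U\in\W^{1,2}(\R^d)).
\]
\end{lemma}

\begin{proof}
Choose $\alpha>0$ with $(d-b+\alpha)\kappa<b\ell$. At Lebesgue points $x\in B$, the Riesz potential estimate and H\"older's inequality give
\[
|U(x)-U_B|^b\lesssim\Big(\int_B\frac{|\nabla U(y)|}{|x-y|^{d-1}}\dd y\Big)^b\lesssim r^\alpha\int_B\frac{|\nabla U(y)|^b}{|x-y|^{d-b+\alpha}}\dd y.
\]
The last kernel has norm $\lesssim r^{b-d-\alpha+b\ell/\kappa}$ in $\rL^{\kappa/b}(B,\nu)$, uniformly in $y\in B$. Minkowski's inequality completes the proof.
\end{proof}

From here to the end of Section~\ref{sec:angle} we impose Assumption~\ref{ass:reg}. By \cite[Thm.~2.13 \& Cor.~2.14]{BER}, the trace of $u\in V$ is the restriction of $\ext u$, and $V\subseteq\IL^2$ is compact if $O$ is bounded. We set $m_0\coloneqq\mathrm{d}x|_O$, $\ell_0\coloneqq d$ and, for $i\geq1$, $m_i\coloneqq\cH^{\ell_i}|_{\Sigma_i}$ and $\delta_i\coloneqq\dist(\cdot,\Sigma_i)$. The length scale of $m_i$ at time $t\in(0,1]$ is
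\[
r_i\coloneqq t^{1/s_i},\qquad\text{where } s_i\coloneqq\ell_i-d+2\in(0,2].
\]
Thus $\sqrt t=r_0\geq r_1\geq\dots\geq r_N$. We fix $\kappa>2$ with $(d-2)\kappa<2\ell_N$.

\begin{lemma}\label{lem:geometry}
The following hold uniformly in $t\in(0,1]$ and $u\in V$.
\begin{enumerate}
\item $t\int_O|u|^2(r_i+\delta_i)^{-2}\dd x\lesssim[u]_t^2$ for $1\leq i\leq N$.
\item $t\int_{\{\delta_i<r\}}|u|^2\dd m_k\lesssim r^{s_k}[u]_t^2$ for $0\leq k<i\leq N$ and $r_i\leq r\leq1$.
\item $\|u\|_{\rL^\kappa(m_i)}\lesssim r_i^{\ell_i(1/\kappa-1/2)}[u]_t$ for $0\leq i\leq N$.
\end{enumerate}
If $\ext$ is homogeneous, then also $\|u\|_\kappa\lesssim t^{\frac d2(1/\kappa-1/2)}[u]_t$ for $t\geq1$.
\end{lemma}

\begin{proof}
Let $U\coloneqq\ext u$, so that $t\|U\|_{\W^{1,2}(\R^d)}^2\lesssim[u]_t^2$ for $t\leq1$.

\textbf{Proof of (i).} We prove the bound for $U$ on all of $\R^d$, through a pointwise Hardy inequality as in \cite{Haj}. Let $\rho\coloneqq r_i+\delta_i$. Only the set $\{\rho\leq1\}$ needs an argument. For $x$ in this set, $B\coloneqq B(x,3\rho(x))$ satisfies $m_i(B)\simeq\rho(x)^{\ell_i}$. Average the inequality
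\[
|U(x)|\leq|U(x)-U_B|+|U_B-U(y)|+|U(y)|
\]
over $y\in B$ with respect to $m_i$. Using Lemma~\ref{lem:poincare} with both exponents equal to some $b\in(1\vee(d-\ell_i),2)$, we get for almost every such $x$ that
\[
\frac{|U(x)|^2}{\rho(x)^2}\lesssim\mathcal M(|\nabla U|^b)(x)^{2/b}+\int\frac{|U(y)|^2}{(r_i+|x-y|)^{\ell_i+2}}\dd m_i(y).
\]
Here $\mathcal M$ is the Hardy--Littlewood maximal operator, and we used $r_i+|x-y|\leq4\rho(x)$ for $y\in B$. The $x$-integral of the last kernel is a constant times $r_i^{-s_i}=t^{-1}$. Boundedness of $\mathcal M$ on $\rL^{2/b}$ yields the claim.

\textbf{Proof of (ii).} Cover $\{\delta_i<r\}$ by boundedly overlapping balls $B$ of radius $2r$ centered in $\Sigma_i$. On each of them $\rho\leq3r$, so Lemma~\ref{lem:poincare} gives
\[
\int_B|U|^2\dd m_k\lesssim r^{s_k}\int_B|\nabla U|^2+\rho^{-2}|U|^2\dd x.
\]
Sum over $B$ and use the first part.

\textbf{Proof of (iii).} Put $\vartheta\coloneqq d(1/2-1/\kappa)\in(0,1)$. For $i=0$ use $\|u\|_{\rL^\kappa(O)}\lesssim\|u\|_{\W^{1,2}(O)}^{\vartheta}\|u\|_{\rL^2(O)}^{1-\vartheta}$. This follows from the Sobolev inequality for $U$ and H\"older's inequality if $d\geq3$, and from the Gagliardo--Nirenberg inequality for $U$ if $d=2$. For $i\geq1$, cover $\Sigma_i$ by boundedly overlapping balls $B$ of radius $r_i$ centered in $\Sigma_i$. Since $m_i(B)\simeq r_i^{\ell_i}$, Lemma~\ref{lem:poincare} also controls the difference of $U_B$ and the $m_i$-mean of $U$. Therefore
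\[
\|U\|_{\rL^\kappa(B,m_i)}^2\lesssim r_i^{\ell_i(2/\kappa-1)}\Big(t\int_B|\nabla U|^2\dd x+\int_B|U|^2\dd m_i\Big),
\]
and we can sum because $\kappa\geq2$.

Finally, Lemma~\ref{lem:poincare} on unit balls gives $\|u\|_\kappa\lesssim\|\nabla U\|_2+\|U\|_{\rL^\kappa(\R^d)}$. If $\ext$ is homogeneous and $t\geq1$, then both terms are $\lesssim t^{-\vartheta/2}[u]_t$, the second one by the Gagliardo--Nirenberg inequality.
\end{proof}

\section{\texorpdfstring{$\rL^2$}{L2}-theory}\label{sec:L2}

The measures $m_i$ are mutually singular, so $\IL^p=\bigoplus_{i=0}^N\rL^p(m_i)$. Let $\Pi_i$ be the corresponding projections. Agmon's method \cite{Ag} shows that data on $\Sigma_i$ produce solutions that concentrate within distance $r_i$ of $\Sigma_i$.

\begin{lemma}\label{lem:agmon}
There is $\gamma\in(0,1)$ such that, uniformly in $t\in(0,1]$, $r>0$ and $i\geq1$, the weight $W\coloneqq(1+(\delta_i\wedge r)/r_i)^\gamma$ satisfies
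\[
[WR_tf]_t+[WR_t^*f]_t\lesssim\|f\|_2\qquad(f\in\rL^2(m_i)).
\]
\end{lemma}

\begin{proof}
Let $u\coloneqq R_tf$, $w\coloneqq Wu$ and $X\coloneqq w\nabla\log W$. We test the equation for $u$ with $W^2u$. As $W=1$ on $\Sigma_i$, this gives
\[
\|w\|_2^2+t\int_OA(\nabla w-X)\cdot\overline{(\nabla w+X)}\dd x=\langle f,w\rangle.
\]
Since $|\nabla\log W|\leq\gamma(r_i+\delta_i)^{-1}$, Lemma~\ref{lem:geometry}~(i) yields $\sqrt t\|X\|_2\lesssim\gamma[w]_t$. For small $\gamma$, the real part of the left-hand side is therefore $\gtrsim[w]_t^2$. For $R_t^*$, replace $A$ by $A^*$.
\end{proof}

\begin{proposition}\label{prop:blocks}
Let $T_i\coloneqq\Pi_iR_t\Pi_i$. There is $\alpha>0$ such that the following hold uniformly in $t$ and $\xi\in\R^d$.
\begin{enumerate}
\item $\|R_t^\xi-R_t\|_{2\to2}\lesssim(\sqrt t|\xi|)^\gamma$ for $t>0$.
\item $\|T_i^\xi-T_i\|_{2\to2}\lesssim(r_i|\xi|)^\gamma$ for $t\leq1$ and $0\leq i\leq N$.
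\item $\|\Pi_kR_t\Pi_i\|_{2\to2}\lesssim t^\alpha$ for $t\leq1$ and $k\neq i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi$ be bounded and Lipschitz, $u\coloneqq R_tf$ and $v\coloneqq R_t^*g$. Testing the equation for $v$ with $\phi u$ and the one for $u$ with $\overline\phi v$, we find
\begin{equation}\label{eq:commutator}
\langle\phi R_tf-R_t(\phi f),g\rangle=t\int_Ou\,A\nabla\phi\cdot\overline{\nabla v}-\overline v\,A\nabla u\cdot\nabla\phi\dd x.
\end{equation}
With $\phi=\e^{\ii\xi\cdot x}$ we get $\|R_t^\xi-R_t\|_{2\to2}\lesssim1\wedge\sqrt t|\xi|$. This proves (i), and also (ii) for $i=0$.

For (ii) with $i\geq1$ we may assume $r\coloneqq1/|\xi|\geq r_i$. The function $\phi\coloneqq\e^{\ii\xi\cdot x}(1-\delta_i/r)_+$ equals $\e^{\ii\xi\cdot x}$ on $\Sigma_i$, and
\[
|\nabla\phi|\leq\frac2r\1_{\{\delta_i<r\}}\leq4\Big(\frac{r_i}r\Big)^\gamma\frac W{r_i+\delta_i}.
\]
For $f,g\in\rL^2(m_i)$, Lemmas~\ref{lem:geometry}~(i) and~\ref{lem:agmon} give $\sqrt t\|u\nabla\phi\|_2\lesssim(r_i/r)^\gamma\|f\|_2$, and likewise for $v$. Now use \eqref{eq:commutator}.

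In (iii) we may assume $k<i$ by duality. Let $f\in\rL^2(m_i)$ and $r\coloneqq\sqrt{r_ir_k}$. We apply Lemma~\ref{lem:agmon} on $\{\delta_i\geq r\}$ and Lemma~\ref{lem:geometry}~(ii) on $\{\delta_i<r\}$. As $t=r_k^{s_k}$, we obtain
\[
\|R_tf\|_{\rL^2(m_k)}\lesssim\big((r_i/r)^\gamma+(r/r_k)^{s_k/2}\big)\|f\|_2.
\]
Both $r_i/r$ and $r/r_k$ equal $t^{(1/s_i-1/s_k)/2}$, which is a positive power of $t$.
\end{proof}

\section{Spectrum and angle in \texorpdfstring{$\IL^p$}{Lp}}\label{sec:angle}

\subsection{Transference of invertibility}

In the next lemma, norms refer to $\nu$. The point is that $\gamma$ may be arbitrarily small.

\begin{lemma}\label{lem:transfer}
Let $1<p_0<2<p_1<\infty$, $\kappa>2$ and $\gamma>0$. Let $\nu$ be a Borel measure on $\R^d$ and $T$ a linear operator such that, for all $x,\xi\in\R^d$,
\begin{gather*}
\nu(B(x,1))+\|T\|_{p_0\to p_0}+\|T\|_{p_1\to p_1}+\|T\|_{2\to\kappa}\leq C_0,\\
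\|T^\xi-T\|_{2\to2}\leq C_0|\xi|^\gamma.
\end{gather*}
Let $p,q\in(p_0,p_1)$. If $1-T$ is invertible on $\rL^q(\nu)$, then it is invertible on $\rL^p(\nu)$ and the inverses are consistent. The norm $\|(1-T)^{-1}\|_{p\to p}$ is bounded in terms of $d$, $C_0$, the exponents and an upper bound for $\|(1-T)^{-1}\|_{q\to q}$.
\end{lemma}

\begin{proof}
By the Riesz--Thorin theorem, $\|T\|_{b\to c}\leq C_0$ if $(1/b,1/c)$ lies in the triangle $\mathcal T$ with vertices $(1/p_0,1/p_0)$, $(1/p_1,1/p_1)$ and $(1/2,1/\kappa)$. Choose $\vartheta,\eta>0$ so small that $(1/b,1/c)\in\vartheta(1/2,1/2)+(1-\vartheta)\mathcal T$ whenever $b,c$ lie between $p$ and $q$ and $0\leq1/b-1/c\leq\eta$. For these pairs, interpolation gives
\begin{equation}\label{eq:holder}
\|T\|_{b\to c}\lesssim1\quad\&\quad\|T^\xi-T\|_{b\to c}\lesssim|\xi|^\beta,\qquad\beta\coloneqq\vartheta\gamma.
\end{equation}
Decrease $\eta$ so that $d\eta<\beta$. Passing from $q$ to $p$ in finitely many monotone steps, we may assume $|1/p-1/q|\leq\eta$. Let $b\coloneqq p\wedge q$ and $c\coloneqq p\vee q$.

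The inverse $G$ of $1-T$ on $\rL^q$ satisfies $G^\xi-G=G^\xi(T^\xi-T)G$, so $\|G^\xi-G\|_{q\to q}\lesssim|\xi|^\beta$. Put $S\coloneqq TG$ if $q=b$ and $S\coloneqq GT$ if $q=c$. Then $G=1+S$ on $\rL^p\cap\rL^q$, and \eqref{eq:holder} holds with $S$ in place of $T$. Fix $\chi\in\Cc(B(0,1))$ with $\chi(0)=1$, write $\chi(x)=\int\e^{\ii\xi\cdot x}\widehat\chi(\xi)\dd\xi$ and set
\[
S_n\coloneqq\int_{\R^d}S^{2^{-n}\xi}\,\widehat\chi(\xi)\dd\xi\qquad(n\geq0).
\]
Then $\|S_n-S\|_{b\to c}\lesssim2^{-n\beta}$.

If $f,g$ have compact supports at distance greater than $2^n$, then $\langle S_nf,g\rangle=0$. Indeed, $(\phi_1,\phi_2)\mapsto\langle\phi_1S(\phi_2f),g\rangle$ defines a distribution on $\R^d\times\R^d$ supported in $\operatorname{supp}g\times\operatorname{supp}f$, and $\langle S_nf,g\rangle$ is its value on $\chi(2^{-n}(x-y))$.

Partition $\R^d$ into cubes of side $2^{n+1}$, each of measure $\lesssim2^{nd}$, and put $S_{-1}\coloneqq0$. The operator $S_n-S_{n-1}$ only connects cubes that touch. H\"older's inequality on each cube yields
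\[
\|S_n-S_{n-1}\|_{p\to p}\lesssim2^{nd(1/b-1/c)}\|S_n-S_{n-1}\|_{b\to c}\lesssim2^{-n(\beta-d\eta)}.
\]
Summing in $n$, we see that $S$, and hence $G$, is $\rL^p$-bounded. The identities $G(1-T)=(1-T)G=1$ extend to $\rL^p$ by density.
\end{proof}

\subsection{Resolvent bounds}

\begin{proposition}\label{prop:resolvent}
Let $p,q\in\cJ(A)$. Then $\LL_p$ and $\LL_q$ have the same spectrum and consistent resolvents. If $R_z$ exists and is uniformly bounded on $\IL^q$ for $z$ in a bounded set $Z\subseteq\C\setminus\{0\}$, then the same is true on $\IL^p$. If $\ext$ is homogeneous, then $Z$ may be unbounded.
\end{proposition}

\begin{proof}
Fix $p_0<2<p_1$ in $\cJ(A)$ with $p,q\in(p_0,p_1)$. For $t>0$ and $c\coloneqq1-t/z$ we have $1+z\LL_p=\frac zt(1-cR_t)(1+t\LL_p)$. Thus $1+z\LL_p$ is invertible if and only if $1-cR_t$ is invertible on $\IL^p$, and in this case
\begin{equation}\label{eq:reduction}
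R_z=\tfrac tzR_t(1-cR_t)^{-1}\quad\&\quad(1-cR_t)^{-1}=1+(\tfrac zt-1)R_z.
\end{equation}
The same holds for $q$.

\textbf{(1) Intermediate $|z|$.} Take $t=1$. By Lemma~\ref{lem:geometry}~(iii) and Proposition~\ref{prop:blocks}~(i), Lemma~\ref{lem:transfer} applies to $\mu$ and $cR_1$. This gives equality of the spectra and consistency, where the spectral point $0$ corresponds to $c=1$. It also gives the uniform bound as long as $|z|$ stays in a compact subset of $(0,\infty)$.

\textbf{(2) Small $|z|$.} Take $t=|z|\leq1$, so that $|c|\leq2$, and let $D_t\coloneqq\sum_iT_i$. By Proposition~\ref{prop:blocks}~(iii) and interpolation, $R_t-D_t\to0$ as $t\to0$ in the operator norms of $\IL^p$ and $\IL^q$. By \eqref{eq:reduction} and a Neumann series, $(1-cD_t)^{-1}$ is uniformly bounded on $\IL^q$ for small $z\in Z$. Equivalently, each $(1-cT_i)^{-1}$ is uniformly bounded on $\rL^q(m_i)$.

Now dilate $\R^d$ by $1/r_i$ and multiply $m_i$ by $r_i^{-\ell_i}$. By Lemma~\ref{lem:geometry}~(iii) and Proposition~\ref{prop:blocks}~(ii), the rescaled operators $cT_i$ satisfy the hypotheses of Lemma~\ref{lem:transfer} uniformly in $t$. Hence $(1-cD_t)^{-1}$ is uniformly bounded on $\IL^p$. A second Neumann series and \eqref{eq:reduction} give the bound for $R_z$ for all sufficiently small $z\in Z$.

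\textbf{(3) Large $|z|$.} Let $\ext$ be homogeneous and $t=|z|\geq1$. Dilate by $t^{-1/2}$ and multiply $\mu$ by $t^{-d/2}$, noting that $\mu(B(x,\sqrt t))\lesssim t^{d/2}$. By the last assertion of Lemma~\ref{lem:geometry} and Proposition~\ref{prop:blocks}~(i), Lemma~\ref{lem:transfer} applies to $cR_t$ uniformly in $t$.
\end{proof}

To deal with shifts, let $\varepsilon>0$ and $L\coloneqq\varepsilon+\LL_p$. We have
\begin{equation}\label{eq:shift}
(1+zL)^{-1}=(1+\varepsilon z)^{-1}R_{w(z)},\qquad w(z)\coloneqq\frac z{1+\varepsilon z}.
\end{equation}
Let $\theta<\pi$. Since $z(1+zL)^{-1}=L^{-1}(1-(1+zL)^{-1})$, the left-hand side of \eqref{eq:shift} is bounded on $\rS_\theta$ if and only if $R_w$ is bounded on the bounded set $w(\rS_\theta)$. This observation does not use Assumption~\ref{ass:reg}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
We prove the equality of spectra and of angles. Proposition~\ref{prop:resolvent} and \eqref{eq:shift} settle the spectra, the case $\varepsilon>0$ and the case of homogeneous $\ext$.

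If $O$ is bounded, then $\LL$ has compact resolvent, and if $a$ is coercive, then $\LL$ is invertible. In both cases, $\zeta\mapsto\zeta(\zeta+\LL)^{-1}$ has at most a pole at $0$. It is bounded for $\zeta>0$, so the singularity is removable. By consistency, the negative Laurent coefficients of $\zeta(\zeta+\LL_p)^{-1}$ vanish as well. Hence $R_z$ is uniformly bounded on both $\IL^2$ and $\IL^p$ for all large $|z|$, and Proposition~\ref{prop:resolvent} covers the remaining $z$.
\end{proof}

\section{Bounded \texorpdfstring{$\rH^\infty$}{H-infinity}-calculus}\label{sec:calculus}

The next two subsections prove Theorem~\ref{thm:general} and use only Assumption~\ref{ass:basic}.

\subsection{A square function estimate}

We fix an open interval $\mathcal I\subseteq(1,\infty)$ containing $2$ and a set $Z\subseteq\C\setminus\{0\}$. We assume that $R_z$ exists on $\IL^2$ for $z\in Z$ and that $\sup_{z\in Z}\|R_z\|_{q\to q}<\infty$ for each $q\in\mathcal I$.

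\begin{proposition}\label{prop:square}
Let $p\in\mathcal I$. Uniformly over all finite sequences $(z_k)$ in $Z$ with $|z_{k+1}|\geq\frac32|z_k|$, we have
\[
\Big\|\Big(\sum_k|R_{z_k}f_k|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p.
\]
\end{proposition}

Fix $\eta\in(0,\lambda/\Lambda)$ such that $2+\eta$ and $(2+\eta)'$ belong to $\mathcal I$. For $\beta\in(0,1/2]$ we put
\[
K\coloneqq\beta^{-2/\eta},\qquad\Theta\coloneqq K^2\beta^{-2}\geq4,\qquad u^K\coloneqq(|u|\wedge K)\sgn u.
\]

\begin{lemma}\label{lem:weighted}
Let $z\in Z$ and $t\coloneqq|z|$. Let $f\in\IL^2$ with $|f|\leq1$ and $h\in V$ with $0\leq h\leq1$. Uniformly in these data and in $\beta$, the function $u\coloneqq R_zf$ satisfies
\begin{gather}
[u]_t\lesssim\|f\|_2,\qquad\|u\1_{\{|u|>K\}}\|_2+[u-u^K]_t\lesssim\beta\|f\|_2,\label{eq:tail}\\
\int h|u|^2\dd\mu\lesssim\int h|f|^2\dd\mu+\beta\|f\|_2^2+\Theta t\|\nabla h\|_2^2.\label{eq:weighted}
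\end{gather}
\end{lemma}

\begin{proof}
We have $za(u,w)=\langle f-u,w\rangle$ for $w\in V$. The choice $w=u$ gives the first bound. Next, take $w=(|u|\wedge K)^\eta u$, for which
\[
\nabla w=(|u|\wedge K)^\eta\big(\nabla u+\eta\1_{\{|u|<K\}}\sgn(u)\nabla|u|\big).
\]
We obtain
\[
(\lambda-\eta\Lambda)\,t\int_O(|u|\wedge K)^\eta|\nabla u|^2\dd x\leq|\langle f-u,w\rangle|\lesssim\|f\|_{2+\eta}^{2+\eta}.
\]
Since $u-u^K$ and its gradient vanish almost everywhere on $\{|u|\leq K\}$, it follows that
\begin{equation}\label{eq:tail2}
\|u\1_{\{|u|>K\}}\|_2^2+[u-u^K]_t^2\lesssim K^{-\eta}\|f\|_{2+\eta}^{2+\eta}.
\end{equation}
So far we have only used $f\in\IL^2\cap\IL^{2+\eta}$. For $|f|\leq1$ we get \eqref{eq:tail}.

Let $\phi\coloneqq(h+\beta)^{1/2}$, $g\coloneqq\phi u$ and $v\coloneqq R_z^*g$. Both $\|g\|_2^2$ and $\|g\|_{2+\eta}^{2+\eta}$ are $\lesssim\|f\|_2^2$. Hence the above, applied to $A^*$, gives $[v]_t\lesssim\|f\|_2$ and $[v-v^K]_t\lesssim\beta\|f\|_2$. We test the equation for $v$ with $\phi u^K\in V$ and the one for $u$ with $\phi v^K\in V$. Writing
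\[
b(w_1,w_2)\coloneqq\langle\phi w_1,w_2\rangle+z\int_O\phi A\nabla w_1\cdot\overline{\nabla w_2}\dd x,
\]
we find
\begin{align*}
\langle\phi u^K,g\rangle-\langle\phi f,v^K\rangle&=b(u^K-u,v)+b(u,v-v^K)\\
&\quad+z\int_Ou^KA\nabla\phi\cdot\overline{\nabla v}-\overline{v^K}A\nabla u\cdot\nabla\phi\dd x.
\end{align*}
As $|\nabla\phi|\leq\beta^{-1/2}|\nabla h|$, the right-hand side is controlled by
\[
\beta\|f\|_2^2+K\beta^{-1/2}\sqrt t\|\nabla h\|_2\|f\|_2\lesssim\beta\|f\|_2^2+\Theta t\|\nabla h\|_2^2.
\]
On the left, $\langle\phi u^K,g\rangle$ differs from $\|g\|_2^2$ by at most $C\beta\|f\|_2^2$, and $|\langle\phi f,v^K\rangle|\lesssim\|\phi f\|_2\|g\|_2$. Young's inequality yields \eqref{eq:weighted}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
By duality we may assume $p>2$. Write $u_k\coloneqq R_{z_k}f_k$ and $t_k\coloneqq|z_k|$.

\textbf{Step 1: Reductions.} It suffices to prove for every $p\in\mathcal I\cap(2,\infty)$ that
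\begin{equation}\label{eq:restricted}
\sum_k\int_G|u_k|^2\dd\mu\lesssim\mu(E)^{2/p}\mu(G)^{1-2/p}
\end{equation}
whenever $E,G$ have finite positive measure and $\sum_k|f_k|^2\leq\1_E$. Indeed, take for $G$ a level set of $\sum_k|u_k|^2$, and decompose a general $(f_k)$ according to the dyadic size of its $\ell^2$-norm. This gives boundedness $\rL^{p,1}(\mu;\ell^2)\to\rL^{p,\infty}(\mu;\ell^2)$, and Marcinkiewicz interpolation applies because $\mathcal I$ is open.

Let $\beta\coloneqq\mu(G)/\mu(E)$. If $\beta\geq1/2$, then \eqref{eq:restricted} follows from the $\IL^2$-bound. Otherwise, split $(z_k)$ into at most $C\log(1/\beta)$ subsequences with $t_{k+1}\geq\Theta^2t_k$. Fix $q\in\mathcal I$ with $q>p$. We show for each subsequence, relabelled by $k=1,2,\dots$, that
\begin{equation}\label{eq:goal}
\sum_k\int_G|u_k|^2\dd\mu\lesssim\mu(E)^{2/q}\mu(G)^{1-2/q}=\beta^{1-2/q}\mu(E).
\end{equation}
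This implies \eqref{eq:restricted}, since $\beta^{1-2/q}\log(1/\beta)\lesssim\beta^{1-2/p}$. Note that the right-hand side of \eqref{eq:goal} is at least $\mu(G)$.

\textbf{Step 2: A chain of weights.} Let $r\coloneqq(q/2)'$, $\tau_k\coloneqq\Theta t_k$ and $P_k\coloneqq(1+\tau_kH)^{-1}$. Define
\[
h_0\coloneqq\1_G,\qquad h_k\coloneqq P_kh_{k-1},\qquad g_k\coloneqq h_{k-1}\1_{\{h_{k-1}>2h_k\}}.
\]
Then $0\leq h_k\leq1$ and $h_{k-1}-h_k=\tau_kHh_k$. We claim that
\begin{equation}\label{eq:chain}
\sum_{k\geq1}\tau_k\|\nabla h_k\|_2^2+\big\|\sup_kh_k\big\|_r^r+\sum_{k\geq1}\|g_k\|_r^r\lesssim\mu(G).
\end{equation}
The first sum telescopes, because
\[
2\tau_k\|\nabla h_k\|_2^2=2\langle h_{k-1}-h_k,h_k\rangle\leq\|h_{k-1}\|_2^2-\|h_k\|_2^2.
\]
For $i<k$ we have $(\tau_k-\tau_i)P_kP_i=\tau_kP_k-\tau_iP_i$. By positivity,
\[
h_k\leq\prod_{i<k}(1-\tau_i/\tau_k)^{-1}P_k\1_G\lesssim P_k\1_G.
\]
Each $P_k$ is an average of the ergodic means of $\e^{-sH}$, whose maximal function is bounded on $\IL^r$ by \cite[Thm.~VIII.7.7]{DS}. This controls the second term. Finally, for $x,y\geq0$ the quantity $x^r-y^r-ry^{r-1}(x-y)$ is non-negative, and it is $\gtrsim x^r$ if $x>2y$. Since $H$ is accretive in $\IL^r$, we have $\langle h_{k-1}-h_k,h_k^{r-1}\rangle\geq0$. Hence $\|g_k\|_r^r\lesssim\|h_{k-1}\|_r^r-\|h_k\|_r^r$, and the third sum telescopes too.

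\textbf{Step 3: Proof of \eqref{eq:goal}.} We insert
\[
\1_G\leq g_k+2h_k+(\1_G-h_{k-1})
\]
into the $k$-th integral and treat the three contributions in turn. By H\"older's inequality, \eqref{eq:chain} and $\sum_k\|u_k\|_q^q\lesssim\sum_k\|f_k\|_q^q\leq\mu(E)$, we have
\[
\sum_k\int g_k|u_k|^2\dd\mu\lesssim\mu(G)^{1-2/q}\mu(E)^{2/q}.
\]
By \eqref{eq:weighted} and \eqref{eq:chain},
\begin{align*}
\sum_k\int h_k|u_k|^2\dd\mu&\lesssim\int_E\sup_kh_k\dd\mu+\beta\mu(E)+\sum_k\tau_k\|\nabla h_k\|_2^2\\
&\lesssim\mu(G)^{1-2/q}\mu(E)^{2/q}.
\end{align*}
In the last contribution we replace $|u_k|^2$ by $w_k\coloneqq|u_k^K|^2\in V$. By \eqref{eq:tail}, the total error is $\lesssim\beta^2\mu(E)\leq\mu(G)$, and $\|\nabla w_k\|_2\lesssim Kt_k^{-1/2}\|f_k\|_2$. Now $\1_G-h_{k-1}=\sum_{1\leq i<k}\tau_iHh_i$ and $\tau_i/t_k\leq\Theta^{i-k}$ for $i<k$. Consequently,
\begin{align*}
\sum_k|\langle\1_G-h_{k-1},w_k\rangle|&\lesssim K\sum_k\sum_{1\leq i<k}\Theta^{(i-k)/2}\sqrt{\tau_i}\|\nabla h_i\|_2\|f_k\|_2\\
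&\lesssim K\Theta^{-1/2}\mu(G)^{1/2}\mu(E)^{1/2}\leq\mu(G),
\end{align*}
where we used Young's convolution inequality, \eqref{eq:chain} and $K\Theta^{-1/2}=\beta$.
\end{proof}

\subsection{Comparison with the self-adjoint operator}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $L\coloneqq\varepsilon+\LL$ and $H_\varepsilon\coloneqq\varepsilon+H$. Fix $\omega'<\omega<\pi$, both larger than the asserted angle. By Stein interpolation of the resolvents, $\ose(\varepsilon+\LL_q)$ is a convex, hence continuous, function of $1/q$ for $q\in\cJ(A)$. It is therefore less than $\omega'$ on an open interval $\mathcal I$ containing $2$ and $p$. Choose $q\in\mathcal I$ such that $1/p=(1-\vartheta)/q+\vartheta/2$ with $\vartheta\in(0,1]$.

Let $|\arg\zeta|=\omega'$ and $z_k\coloneqq-2^k/\zeta$. The sequence $((1+z_kL)^{-1})_{k\in\mathbb Z}$ acts boundedly on $\IL^q(\ell^2)$, uniformly in $\zeta$. For $\varepsilon=0$ this is Proposition~\ref{prop:square}. For $\varepsilon>0$ use \eqref{eq:shift}: the proposition applies to the points $w(z_k)$ with $\varepsilon|z_k|\leq1/10$, and the sum of $|1+\varepsilon z_k|^{-1}$ over the other $k$ is uniformly bounded.

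Let $\varphi\in\rH_0^\infty(\rS_\omega)$ with $\|\varphi\|_\infty\leq1$ and put $\psi(\zeta)\coloneqq(1+\zeta)^{-1}-(1+2\zeta)^{-1}$. Then $\varphi(L)=\sum_{k\in\mathbb Z}F_k$ in operator norm, where
\[
F_k\coloneqq\varphi(L)\psi(2^kL)=\frac1{2\pi\ii}\int_{\partial\rS_{\omega'}}\varphi(2^{-k}\zeta)\psi(\zeta)(1-2^k\zeta^{-1}L)^{-1}\frac{\mathrm d\zeta}\zeta.
\]
By this formula, $(F_k)_k$ acts boundedly on $\IL^q(\ell^2)$, uniformly in $\varphi$. Let $Q_j\coloneqq\psi(2^jH_\varepsilon)^{1/2}$. As the generator of a symmetric contraction semigroup, $H_\varepsilon$ has a bounded $\rH^\infty$-calculus in $\IL^r$ for all $r\in(1,\infty)$, see \cite{Co}. By Khintchine's inequality, $f\mapsto(Q_jf)_j$ is bounded from $\IL^r$ to $\IL^r(\ell^2)$.

Next, we show almost orthogonality in $\IL^2$. An m-accretive operator in a Hilbert space has a bounded $\rH^\infty$-calculus of angle $\ose$ \cite{Mc,Ha}, so $\|\varphi(L)\|_{2\to2}\lesssim1$. Write $F_k=2^kL\widetilde F_k$ with $\widetilde F_k\coloneqq\varphi(L)(1+2^kL)^{-1}(1+2^{k+1}L)^{-1}$. From $\|H_\varepsilon^{1/2}u\|_2^2\lesssim\re\langle Lu,u\rangle$ we get
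\[
\|H_\varepsilon^{1/2}F_k\|_{2\to2}+\|H_\varepsilon^{1/2}\widetilde F_k\|_{2\to2}\lesssim2^{-k/2}.
\]
Since $\psi(s)\leq s\wedge s^{-1}$ for $s>0$, we conclude that $\|Q_jF_k\|_{2\to2}\lesssim2^{(j-k)/2}$ and
\[
|\langle F_kf,Q_jg\rangle|\lesssim2^k\|H_\varepsilon^{1/2}\widetilde F_kf\|_2\|H_\varepsilon^{1/2}Q_jg\|_2\lesssim2^{(k-j)/2}\|f\|_2\|g\|_2.
\]
The same applies to $F_k^*$. Thus $Q_jF_k$ and $F_kQ_j$ have norm $\lesssim2^{-|j-k|/2}$ on $\IL^2$.

The sum $\sum_jQ_j^2$ is the orthogonal projection onto the orthogonal complement of $\ker H_\varepsilon=\ker L=\ker L^*$, and $F_k$ and $F_k^*$ vanish on this kernel. Hence
\[
\sum_{|k|\leq n}F_k=\sum_{i,j\in\mathbb Z}U_{ij},\qquad U_{ij}\coloneqq\sum_{|k|\leq n}Q_{k+i}^2F_kQ_{k+j}^2.
\]
The square function estimate holds for $(Q_j^2)_j$ as well. We obtain $\|U_{ij}\|_{q\to q}\lesssim1$ and $\|U_{ij}\|_{2\to2}\lesssim2^{-(|i|\vee|j|)/2}$. By interpolation, $\sum_{i,j}\|U_{ij}\|_{p\to p}\lesssim1$ uniformly in $n$ and $\varphi$. Let $n\to\infty$.
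\end{proof}

\subsection{Conclusion of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
By part 1, the two angles in Theorem~\ref{thm:general} coincide. This gives the calculus. Since $\ose(1+\LL_p)\leq\omega(A)<\pi/2$, we obtain the analytic semigroup. Maximal regularity follows from the Dore--Venni theorem \cite[Cor.~9.3.12]{Ha} for $1+\LL_p$.
\end{proof}

\section{Optimality}\label{sec:examples}

\subsection{No Sobolev gain on the disc}

Fix $2\leq p<s<q$. We construct solutions that grow almost like the $1/s$-th power of the distance to the boundary over a long range of scales. We use that $\Delta_p$ is Lipschitz continuous in the matrix, and that $p$-ellipticity is preserved under $A\mapsto S^{\top}AS$ for real invertible $S$. The following building block turns a mode of frequency $N$ into a larger mode of frequency $1$.

\begin{lemma}\label{lem:cell}
There are $N\in\mathbb N$, $Y>0$ and $M\geq1$ with $3M\leq N<M^q$ and the following property. For every continuous $g\colon\R\to\C$ with $|g|\leq M$ there are a bounded $p$-elliptic $A$ and a Lipschitz function $u$ on $\R\times[0,Y]$ such that $F\coloneqq A\nabla u$ is divergence free and
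\begin{align*}
u(x,0)&=\e^{\ii Nx},&F_2(x,0)&=-N\e^{\ii Nx}-2M\e^{\ii x}+g(x),\\
u(x,Y)&=M\e^{\ii x},&F_2(x,Y)&=-M\e^{\ii x}+g(x).
\end{align*}
The function $u$ and the bounds for $|A|$ and $\Delta_p(A)$ are independent of $g$. Each $u(\cdot,y)$ is a linear combination of $\e^{\ii x}$ and $\e^{\ii Nx}$. Every period of $g$ in $2\pi\mathbb N$ is a period of $A(\cdot,y)$.
\end{lemma}

\begin{proof}
Put $P\coloneqq N^{1/s}$, $M\coloneqq\eta P$ and $h(x)\coloneqq-2M\e^{\ii x}+g(x)$, so that $|h|\leq3\eta P$. We first choose $\eta$ small, then $N$ large, and then a parameter $\delta$ small. Since $1<s<q$, the inequalities for $M$ hold for large $N$. The strip consists of three layers.

\textbf{(1) Amplification.} Let
\[
k\coloneqq\sqrt{s-1},\qquad\tau\coloneqq\frac{2k}{s-2},\qquad B\coloneqq\begin{bmatrix}1&\ii\tau\\\ii\tau&1\end{bmatrix}.
\]
We have $\re(B\xi\cdot\overline\xi)=|\xi|^2$ and $|B|=s/(s-2)$. Hence $\Delta_p(B)\geq1-\frac{1-2/p}{1-2/s}>0$. With $\alpha\coloneqq N/k$ and $c\coloneqq k(s-2)/s$, define for $0\leq y\leq\alpha^{-1}\log P$
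\[
u\coloneqq\e^{\ii Nx+\alpha y},\qquad w\coloneqq c\,\e^{-s\alpha y},\qquad A\coloneqq wB+\begin{bmatrix}0&0\\h/\partial_xu&0\end{bmatrix}.
\]
Then $F=\alpha wu\,(\ii(k+\tau),1-\tau k)+(0,h)$. This field is divergence free, because $-k(k+\tau)+(1-s)(1-\tau k)=0$. Moreover, $F_2=-N\e^{-s\alpha y}u+h$. Since $w|\partial_xu|\geq cNP^{1-s}=cP$, we have $|A/w-B|\leq3\eta/c$. Thus $A$ is $p$-elliptic for small $\eta$, independently of $N$. At the top of the layer, $u=P\e^{\ii Nx}$ and $F_2=-P\e^{\ii Nx}+h$.

\textbf{(2) Changing the potential.} In a local coordinate $y\in[0,1]$, put
\begin{gather*}
u\coloneqq(1-y)P\e^{\ii Nx}+yM\e^{\ii x},\qquad F\coloneqq(0,-P\e^{\ii Nx}+h),\\
A\coloneqq\begin{bmatrix}\delta^2&-\delta^2\partial_xu/\partial_yu\\0&F_2/\partial_yu\end{bmatrix}.
\end{gather*}
Then $F=A\nabla u$ and $\Div F=0$. We have $|\partial_yu|\geq(1-\eta)P$ and $|F_2/\partial_yu-1|\leq4\eta/(1-\eta)$. For $S=\diag(1/\delta,1)$, the matrix $S^\top AS$ is as close to $I$ as we like if $\eta$ and $\delta$ are small. So $A$ is $p$-elliptic.

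\textbf{(3) Changing the flux.} Again with $y\in[0,1]$, put $u\coloneqq M\e^{\ii x}$ and
\begin{gather*}
F\coloneqq\Big(\ii\tfrac PN\e^{\ii Nx}+\ii M\e^{\ii x},\ -(1-y)P\e^{\ii Nx}-(2-y)M\e^{\ii x}+g\Big),\\
A\coloneqq\begin{bmatrix}F_1/\partial_xu&0\\F_2/\partial_xu&\delta^{-2}\end{bmatrix}.
\end{gather*}
Then $F=A\nabla u$, $\Div F=0$ and $|F_1/\partial_xu-1|=1/(\eta N)$. For $S=\diag(1,\delta)$, the matrix $S^\top AS$ is close to $I$ if $N$ is large and $\delta$ is small.

Both $u$ and $F_2$ are continuous across the two interfaces. Hence $F$ is divergence free in the whole strip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
We use the conformal coordinates $\e^{\ii x-y}$ on the disc, where $x\in\R/2\pi\mathbb Z$ and $y>0$. They change the coefficients of the form by conjugation with rotations and preserve arc length on $\Sigma$. The area element becomes $\e^{-2y}\dd x\dd y$.

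\textbf{Step 1: Stacking.} Let $L,n\in\mathbb N$, and put $\nu\coloneqq LN^n$ and $\nu_k\coloneqq\nu N^k$. Define $g_0\coloneqq0$ and
\[
g_k(Nx)\coloneqq\tfrac MN\big(g_{k-1}(x)-2M\e^{\ii x}\big).
\]
By induction, $|g_k|\leq M$ and $g_k(\nu_kx)$ is $2\pi$-periodic. For $0\leq k<n$, let the $k$-th cell be the one from Lemma~\ref{lem:cell} with $g=g_k$, shrunk by the factor $\nu_k$, with the solution multiplied by $M^{-k}$. Place cell $n-1$ on $\{y=0\}$, and cell $k-1$ on top of cell $k$. By the choice of $g_k$, potentials and vertical fluxes match. The total height is $b\leq2Y/\nu$. For $y>b$, continue with the identity matrix and the solution $M\e^{\ii\nu x-\nu(y-b)}$, which is a monomial on the disc.

We obtain coefficients $A_n$, bounded and $p$-elliptic uniformly in $L$ and $n$, and $u_n\in V$ such that $F\coloneqq A_n\nabla u_n$ is divergence free. Let $t\coloneqq1/\nu_n=L/\nu^2$. Define $f_n\coloneqq u_n-tF_2$ on $\Sigma$ and $f_n\coloneqq0$ in $O$. Then $|f_n|\leq3M^{1-n}$, and Green's formula gives
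\begin{equation}\label{eq:approx}
\langle u_n,v\rangle+t\int_OA_n\nabla u_n\cdot\overline{\nabla v}=\langle f_n,v\rangle+\int_Ou_n\overline v\qquad(v\in V).
\end{equation}
Each $u_n(\cdot,y)$ consists of at most two modes of frequency at least $\nu$, with coefficients $\lesssim\e^{-\nu y}$. Integrating by parts in $x$, we get
\begin{equation}\label{eq:error}
\Big|\int_Ou_n\overline v\Big|\leq C\nu^{-3/2}\|\nabla v\|_2,
\end{equation}
where $C$ is independent of $L$ and $n$.

\textbf{Step 2: A lower bound.} Suppose that $A$ obeys the same ellipticity bounds as the $A_n$ and that
\begin{equation}\label{eq:close}
t\|(A-A_n)\nabla u_n\|_2\leq\nu^{-3/2}.
\end{equation}
By \eqref{eq:approx}--\eqref{eq:close}, $w\coloneqq u_n-R_tf_n$ satisfies $|\langle w,v\rangle+ta(w,v)|\lesssim\nu^{-3/2}\|\nabla v\|_2$. Taking $v=w$ gives
\[
\|w\|_2^2\lesssim\nu^{-3}t^{-1}=(L\nu)^{-1}.
\]
The ring $\Omega\coloneqq\{b<y<b+1/\nu\}$ has area $\simeq1/\nu$, and $|u_n|\geq1/\e$ there. We fix $L$ so large, independently of $n$, that $\|R_tf_n\|_{\rL^2(\Omega)}\gtrsim\nu^{-1/2}$. H\"older's inequality gives $\|R_tf_n\|_q\gtrsim\nu^{-1/q}$. Consequently,
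\begin{equation}\label{eq:blowup}
\|R_t\|_{q\to q}\gtrsim(MN^{-1/q})^n.
\end{equation}

\textbf{Step 3: One coefficient for infinitely many $n$.} Let $c_n\coloneqq(LN^n)^{-1/2}$. For an increasing sequence $(n_l)$, define $A\coloneqq A_{n_l}$ on $\{c_{n_{l+1}}<y\leq c_{n_l}\}$ and $A\coloneqq I$ on $\{y>c_{n_1}\}$. For large $n$, the $\rL^2$-norm of $\nabla u_n$ on $\{y>c_n\}$ is $\lesssim\sqrt\nu\,\e^{-\sqrt\nu}$. The $\rL^2$-norm of $\nabla u_{n_l}$ on $\{y<c_{n_{l+1}}\}$ tends to $0$ as $n_{l+1}\to\infty$. We can thus choose $(n_l)$ inductively such that \eqref{eq:close} holds for every $n=n_l$.

Since $M^q>N$, the assertion for the resolvent follows from \eqref{eq:blowup}. If the semigroup were $\IL^q$-bounded for $t\leq1$, then it would be exponentially bounded, and its Laplace transform would bound $R_t$ for small $t$.
\end{proof}

\subsection{Upper regular sets}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
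For every upper $(d-1)$-set in the ball, Assumption~\ref{ass:basic} holds by \cite[Thm.~2.13]{BER}, and \cite[Thm.~1.3]{BER} gives $\ose(\LL_p)\leq\arcsin|1-2/p|$. By duality and continuity of the angle in $p$, it suffices to achieve the reverse inequality for rational $p>2$. Let $(p_n)$ list each of these infinitely often.

\textbf{Step 1: Approximate eigenfunctions for a density.} Let $p=p_n$, $\zeta\coloneqq1/p+\ii/\sqrt{pp'}$ and $\sigma\coloneqq\zeta(1-\zeta)$. Then $\arg\sigma=\arcsin(1-2/p)$ and $-y^2\partial_y^2y^\zeta=\sigma y^\zeta$. On the half-space $\{(x',y):y>0\}$, take $\varrho\coloneqq y^{-2}$ and
\[
u(x',y)\coloneqq\chi_1(x'/r)\,\chi_2(T^{-1}\log y)\,y^\zeta
\]
with non-zero test functions $\chi_1,\chi_2$. Since $|y^\zeta|^p\varrho=1/y$, the ratio of the $\rL^p(\varrho\dd x)$-norms of $u+\sigma^{-1}y^2\Delta u$ and $u$ tends to $0$ as first $r\to\infty$ and then $T\to\infty$.

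Hence there are a closed cube $Q_n$, a smooth $\varrho_n>0$ on $Q_n$, a test function $u_n$ in its interior and $z_n$ with $|\arg z_n|=\pi-\arg\sigma$ such that
\begin{equation}\label{eq:quasi}
f_n\coloneqq u_n-z_n\varrho_n^{-1}\Delta u_n\quad\text{satisfies}\quad n\|f_n\|_{\rL^p(\varrho_n\mathrm dx)}<\|u_n\|_{\rL^p(\varrho_n\mathrm dx)}.
\end{equation}
Multiplying $\varrho_n$ by a constant, dilating and translating only change $|z_n|$. We may therefore assume that the $Q_n$ are disjoint subsets of $O$, that $\varrho_n\geq2$, and that $\|\varrho_n\|_{\rL^d(Q_n)}\leq2^{-n}$.

\textbf{Step 2: The set $\Sigma$.} Divide $Q_n$ into cubes $P$ of side $\delta_n$. At the center of each, place a flat $(d-1)$-dimensional disc of $\cH^{d-1}$-measure $\int_P(\varrho_n-1)\dd x$. For small $\delta_n$ it lies in the concentric cube of half the size. Let $\Sigma$ be the union of all these discs, so that $\mu(P)=\int_P\varrho_n\dd x$.

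Consider a ball $B(x,r)$. Discs with $\delta_n>r$ are $r/4$-separated. Only boundedly many of them meet the ball, and each contributes $\lesssim r^{d-1}$ to its $m$-measure. The other discs contribute at most $\sum_n\int_{Q_n\cap B(x,Cr)}\varrho_n\dd x\lesssim r^{d-1}$, by H\"older's inequality. Thus $\Sigma$ is an upper $(d-1)$-set, with a constant independent of $(\delta_n)$.

\textbf{Step 3: Choice of $\delta_n$.} Fix $n$. Constants may now depend on $n$, but not on any $\delta_k$. Let $w\coloneqq u_n-R_{z_n}f_n$. For $v\in V$ and $U\coloneqq(u_n-f_n)\overline v$ we have
\[
\langle w,v\rangle+z_na(w,v)=\int_{Q_n}U\dd\mu-\int_{Q_n}U\varrho_n\dd x.
\]
The two measures give the same mass to each $P$, so we may subtract a constant from $U$ on each $P$. Apply Lemma~\ref{lem:poincare} with $\ell=d-1$ and $b=\kappa=2$ on the circumscribed balls. Together with the Cauchy--Schwarz inequality, it bounds the right-hand side by $C\delta_n^{1/2}[v]_1$. Since $z_n\notin(-\infty,0]$, the choice $v=w$ gives $\|w\|_2\lesssim\delta_n^{1/2}$.

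As $\delta_n\to0$, integrals of continuous functions over $Q_n$ with respect to $\mu$ converge to those with respect to $\varrho_n\dd x$. With $g\coloneqq|u_n|^{p-2}u_n$, we obtain from \eqref{eq:quasi} that
\[
\frac{|\langle R_{z_n}f_n,g\rangle|}{\|f_n\|_p\|g\|_{p'}}\longrightarrow\frac{\|u_n\|_{\rL^p(\varrho_n\mathrm dx)}}{\|f_n\|_{\rL^p(\varrho_n\mathrm dx)}}>n,
\]
uniformly in the other $\delta_k$. We fix each $\delta_n$ so small that $\|R_{z_n}\|_{p_n\to p_n}>n$. Then, for every rational $p>2$, the family $R_z$ is unbounded on $\IL^p$ along $|\arg z|=\pi-\arcsin(1-2/p)$. This is the required lower bound for $\ose(\LL_p)$.
\end{proof}

\end{document}
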